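\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Well-Posedness and Scattering at Critical Regularity for\\ Modified and Generalized Kadomtsev--Petviashvili Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the modified KP-I and KP-II equations, with nonlinearity $\partial_x(u^3)$, by iteration in a scale-invariant Besov space with half a derivative in $x$ and none in $y$. Small data give global solutions that scatter. Data of any size give local solutions, both in this space and in $H^{s,0}$ for $s>\frac12$. For the modified KP-I equation this range is optimal, in that the flow map is not $C^3$ when $s\le\frac12$. For every integer power $d\ge4$ we prove small data scattering in a scale-invariant Sobolev space, which for $d=5$ is the homogeneous energy space. The derivative in the nonlinearity is recovered by the decomposition of the Duhamel term that Pornnopparath used for derivative Schr\"odinger equations. We apply it along surfaces that move with the mass of the low-frequency factor, and this removes the need for a maximal function estimate.
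\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the generalized Kadomtsev--Petviashvili equation (gKP) on $\R^2$,
\begin{equation}\label{gkp}
\begin{cases}
\partial_tu+\partial_x^3u-\sigma\partial_x^{-1}\partial_y^2u+\kappa\,\partial_x(u^d)=0,\\
u(0,x,y)=u_0(x,y).
\end{cases}
\end{equation}
Here $u$ is real-valued, $\sigma,\kappa\in\{1,-1\}$, and $d\ge3$ is an integer. The sign $\sigma=1$ gives the KP-I dispersion and $\sigma=-1$ the KP-II dispersion. For $d=3$ we speak of the modified equations mKP-I and mKP-II. The cubic equation arises in the study of sound waves in antiferromagnets \cite{TF}. By a solution we always mean a solution of
\[
u(t)=S(t)u_0-\kappa\int_0^tS(t-t')\,\partial_x(u^d)(t')\,dt',\qquad S(t)=e^{it\omega(D)},\quad \omega(\xi,\eta)=\xi^3+\sigma\frac{\eta^2}{\xi}.
\]
The equation is invariant under $u\mapsto\lambda^{2/(d-1)}u(\lambda^3t,\lambda x,\lambda^2y)$. Let $H^{s,0}$ be the space with norm $\|\langle D_x\rangle^sf\|_{L^2}$. For $d=3$ the critical exponent in this scale is $s=\frac12$.

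The quadratic equations have been studied intensively. For KP-II, Bourgain \cite{Bou} proved well-posedness in $L^2$, and Hadac, Herr and Koch \cite{HHK} obtained small data scattering in the critical space. Molinet, Saut and Tzvetkov \cite{MST} showed that KP-I cannot be solved by iteration in Sobolev spaces. It is nevertheless well-posed in the energy space \cite{IKT}; see \cite{Guo} for rougher data.

Less is known for $d\ge3$; we refer to \cite{KS} for a survey. Energy methods give local solutions for smooth data \cite{Saut,IN}. Kenig and Ziesler \cite{KZ} treated mKP-II by a contraction argument based on maximal function estimates. They treated mKP-I by the energy method, at a regularity above that of the energy space, and they gave counterexamples that limit the range of the contraction method. Gr\"unrock \cite{Gru} proved local well-posedness in almost critical anisotropic spaces for all $d\ge3$, for the KP-II sign only. Periodic problems for mKP-I are studied in \cite{Boz}. Hayashi, Naumkin and Saut \cite{HNS} found the large time behavior for small, smooth and localized data. We know of no result in the literature at a scale-invariant regularity, for either sign and any $d\ge3$.

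Our first theorem gives such a result for the modified equations. With $P_N$ the Littlewood--Paley projection in the variable $x$, let $B$ be the Besov space with norm
\[
\|f\|_B=\sum_{N\in2^{\mathbb Z}}N^{\frac12}\|P_Nf\|_{L^2(\R^2)}.
\]
It is critical for $d=3$, and it contains $H^{s,0}$ for every $s>\frac12$.

\begin{theorem}\label{thm1}
Let $d=3$. There are a Banach space $X\subset C(\R;B)$ and $\varepsilon>0$ such that, whenever $\|u_0\|_B\le\varepsilon$, the equation \eqref{gkp} has a unique solution $u\in X$. The map $u_0\mapsto u$ is Lipschitz, and there are $u_\pm\in B$ with
\[
\lim_{t\to\pm\infty}\|u(t)-S(t)u_\pm\|_B=0.
\]
If moreover $u_0\in H^{s,0}$ for some $s\ge0$ and $\|u_0\|_B\le\varepsilon(s)$, then $u\in C(\R;H^{s,0})$ and the convergence also holds in $H^{s,0}$.
\end{theorem}

\noindent\emph{Remark:} The solution spaces for this theorem and the next are defined in Section \ref{sec4}.
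\medskip

Rescaling does not reduce a critical norm, so large data need a separate argument.

\begin{theorem}\label{thm2}
Let $d=3$, and let $\cB$ be either $B$ or $H^{s,0}$ with $s>\frac12$. Every $u_*\in\cB$ has a neighborhood $\mathcal U$ and a time $T>0$ with the following property. For $u_0\in\mathcal U$ the equation \eqref{gkp} has a unique solution in a Banach space $\XX([-T,T])\subset C([-T,T];\cB)$, and the map $u_0\mapsto u$ is Lipschitz and real-analytic on $\mathcal U$.
\end{theorem}

Thus mKP-I, unlike KP-I, has a smooth flow. The next theorem shows that $H^{s,0}$ with $s>\frac12$ is exactly the Sobolev range in which this is so.

\begin{theorem}\label{thm3}
Let $d=3$ and $T>0$. Assume that $\sigma=1$ and $s\le\frac12$, or that $\sigma=-1$ and $s<\frac12$. Then the solution map of Theorem \ref{thm1}, restricted to small data in $H^{1,0}$, has no $C^3$ extension from a neighborhood of $0$ in $H^{s,0}$ to $C([0,T];H^{s,0})$.
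\end{theorem}

The case $s<\frac12$ is a routine consequence of scaling; the point is the endpoint for mKP-I. The only case that Theorems \ref{thm2} and \ref{thm3} leave undecided is $s=\frac12$ for mKP-II.

For higher powers we use the critical spaces $\dot E_d$ given by
\[
\|f\|_{\dot E_d}^2=\big\||D_x|^{s_d}f\big\|_{L^2}^2+\big\||D_x|^{s_d-1}\partial_x^{-1}\partial_yf\big\|_{L^2}^2,\qquad s_d=\frac32-\frac2{d-1}.
\]
Since $s_5=1$, the space $\dot E_5$ is the homogeneous energy space, and the quintic gKP-I equation is energy-critical.

\begin{theorem}\label{thm4}
Let $d\ge4$. There are a Banach space $X_E\subset C(\R;\dot E_d)$ and constants $\varepsilon,C>0$ such that, whenever $\|u_0\|_{\dot E_d}\le\varepsilon$, the equation \eqref{gkp} has a unique solution with $\|u\|_{X_E}\le C\varepsilon$. The map $u_0\mapsto u$ is Lipschitz, and $S(-t)u(t)$ converges in $\dot E_d$ as $t\to\pm\infty$.
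\end{theorem}

\noindent\emph{Remark:} The space $X_E$ is defined in Section \ref{sec7}.
\medskip

The main difficulty is the interaction of one high-frequency wave with two low-frequency waves. Two bilinear $L^2$ estimates recover exactly one derivative. They must therefore hold for the Duhamel term without even a logarithmic loss. Pornnopparath \cite{Por} met the same problem for derivative Schr\"odinger equations on the line, and solved it without a gauge transformation by using a decomposition due to Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. A forcing term in $L^1_xL^2_t$ is sliced along the lines $x=\mathrm{const}$. Each slice generates a free wave cut off to one side of the line, plus a remainder, and the cutoff does no harm in a bilinear estimate. This idea is the basis of our proof.

To place a cubic term in $L^1_xL^2_t$ one needs an $L^2_xL^\infty_t$ maximal function estimate, which holds only for finite times. We avoid it by slicing along the level surfaces of the cumulative mass of the low-frequency factor. That factor is then bounded pointwise in terms of the density of the slices. The use of the mass density as a weight comes from the interaction Morawetz identities of Planchon and Vega \cite{PV}; see also Ifrim and Tataru \cite{IT}. Our solution space consists of the functions that obey every weighted $L^2$ estimate obeyed by free waves. It is modeled on Kato's smooth operators \cite{Kato} and on the vector-valued transference in \cite{Can}. For large data we linearize at a time-independent profile, as Burq and Planchon \cite{BP} and Vento \cite{Ven} did for the generalized Benjamin--Ono equation. In place of a gauge transformation, we use the decomposition once more, to show that the linearized operator is of Volterra type in $y$.

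Section \ref{sec2} collects estimates for free waves. In Section \ref{sec3} we define the dyadic spaces and prove the decomposition, together with the linear and bilinear estimates. Sections \ref{sec4}, \ref{sec5}, \ref{sec6} and \ref{sec7} contain the proofs of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}, in this order.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the $L^p$ norm in all the variables on which a function depends. Functions in the estimates may be complex-valued. The letters $L,N,\mu$ denote dyadic numbers. The symbol of $P_N$ is $\psi(\xi/N)$, where $\psi$ is smooth, even and supported in $\frac12\le|\xi|\le2$, and $\sum_NP_N=1$. We put $u_N=P_Nu$. Let $\cH_N$ be the set of $f\in L^2(\R^2)$ with $\hat f$ supported in $N/4\le|\xi|\le4N$. A \emph{free wave of frequency $N$} is a function $S(t)f$ with $f\in\cH_N$.

The letter $\Psi_N$ stands for any multiplier $\psi_1(D_x/N)$ with $\psi_1$ smooth and supported in $\frac14\le|\xi|\le4$; constants may depend on $\psi_1$. Examples are $P_N$, $N^{-1}\partial_xP_N$, and a fixed $\tilde P_N$ whose symbol equals $1$ on $N/3\le|\xi|\le3N$. Elements of $B$ are the sums $\sum_Nf_N$, and Bernstein's inequality gives
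\begin{equation}\label{Bemb}
\|f\|_{L^\infty_xL^2_y}\le\|f\|_{L^2_yL^\infty_x}\lesssim\|f\|_B.
\end{equation}
Because of the symmetry $(t,x)\mapsto(-t,-x)$ we solve \eqref{gkp} only for $t\ge0$. Functions on a time interval are extended by zero, and
\[
\cR F(t)=\int_{-\infty}^tS(t-t')F(t')\,dt'.
\]

\section{Preliminary Results}\label{sec2}

\subsection{Symmetries and normalization}
We call $m=\eta/\xi$ the \emph{slope} of the frequency $(\xi,\eta)$. The group velocity is
\begin{equation}\label{vel}
-\nabla\omega=(-3\xi^2+\sigma m^2,\,-2\sigma m).
\end{equation}
The Galilean transformation $u\mapsto u(t,x+m_0y+\sigma m_0^2t,\,y+2\sigma m_0t)$ adds $m_0$ to all slopes. It preserves the Lebesgue measure on each time slice, maps free waves to free waves, and commutes with $\cR$ and $\Psi_N$. Passing to the variables $(\mu^2t,x,\mu y)$ divides slopes by $\mu$ and replaces $\omega$ by
\[
\omega_\eps=\eps\xi^3+\sigma\eta^2/\xi,\qquad\eps=\mu^{-2}.
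\]
We write $S_\eps$ and $\cR_\eps$ for the corresponding operators. These symmetries and scaling will reduce every frequency piece to the following situation.

\begin{itemize}
\item[(H)] We have $0<\eps\le\Lambda$, and $\chi$ is a smooth symbol supported in $\{\frac14\le|\xi|\le4,\ |\eta|\le\Lambda\}$. The coordinate $p$ is one of $\pm x,\pm y$. On $\supp\chi$, the component of $-\nabla\omega_\eps$ in the direction $p$ is at least $b>0$.
\end{itemize}
We denote the remaining space variable by $p'$ and write $z=(t,p,p')$. Under (H), constants depend only on $\Lambda$, $b$ and finitely many derivatives of $\chi$.

\subsection{Strichartz and local smoothing estimates}

\begin{lemma}\label{stri}
For $f\in L^2$ and $g\in\cH_N$,
\[
\|S(t)f\|_4\lesssim\|f\|_2,\qquad\|S(t)g\|_{L^4_tL^\infty_{x,y}}\lesssim N^{\frac34}\|g\|_2.
\]
Under {\rm(H)}, if $\supp\hat f\subset\supp\chi$, then
\begin{equation}\label{ls}
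\|S_\eps(t)f\|_{L^\infty_pL^2_{t,p'}}\lesssim\|f\|_2.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is due to Saut \cite{Saut}. For the second, take the Fourier transform in $x$. For fixed $\xi$ the flow is, up to a phase, the Schr\"odinger flow in $y$ at time $\pm t/\xi$. It therefore maps $L^2_y$ to $L^4_tL^\infty_y$ with norm $O(|\xi|^{1/4})$. Integrate in $\xi$ and use the Cauchy--Schwarz inequality.

For \eqref{ls}, replace the frequency dual to $p$ by $\omega_\eps$. This change of variables is at most four-to-one, and its Jacobian is at least $b$ in modulus. Now apply Plancherel's theorem in $(t,p')$.
\end{proof}

\subsection{Decay of the kernel}

\begin{lemma}\label{kernel}
Assume {\rm(H)}, and let $K(z)=(2\pi)^{-2}\int e^{i(x\xi+y\eta+t\omega_\eps)}\chi\,d\xi\,d\eta$. Then $|K(z)|\lesssim\langle z\rangle^{-10}$ outside the double cone
\[
\Gamma=\{z:\ t\ne0,\ p/t>3b/4\}.
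\]
\end{lemma}

\begin{proof}
The gradient of the phase is $(x,y)+t\nabla\omega_\eps$. If $|(x,y)|\ge C|t|$ with $C$ large, its length is $\gtrsim|z|$. Otherwise $|t|\sim|z|$, and for $z\notin\Gamma$ its component in the direction $p$ has modulus at least $b|t|/4$. The higher derivatives of the phase are $O(|z|)$, so the claim follows by integration by parts.
\end{proof}

\subsection{The cumulative mass of a free wave}
The next lemma takes the place of a maximal function estimate.

\begin{lemma}\label{mass}
There is an absolute constant $C_0$ with the following property. Let $0<\delta,\nu\le1$ and $V=S_\eps(t)f$, where $f\ne0$ and
\[
\supp\hat f\subset\{\delta/4\le|\xi|\le4\delta,\ |m|\le\nu\}.
\]
Let $p$ be one of $\pm x,\pm y$. There is a $C^1$ function $a(t,p)$ with $\rho:=\partial_pa>0$, such that $a(t,\cdot)$ has range $(0,\pi\|f\|_2^2)$ for every $t$, and
\begin{equation}\label{Vrho}
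|V|^2\le C_0\,\delta\rho.
\end{equation}
Furthermore,
\begin{equation}\label{speed}
|\partial_ta|\le C_0\,\rho\quad\text{if }p=\pm y,\qquad|\partial_ta|\le C_0(\delta^2+\nu^2)\rho\quad\text{if }p=\pm x\text{ and }\eps=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(p)=\delta\langle\delta p\rangle^{-2}$, so that $\int k=\pi$ and $k*k\lesssim k$. Define
\[
\rho_0=\int|V|^2dp',\qquad\rho=k*\rho_0,\qquad a(t,p)=\int_{-\infty}^p\rho(t,r)\,dr.
\]
The range of $a$ is as stated because $S_\eps$ is unitary. The function $V(t)$ is reproduced by convolution with $\delta^2\varphi(\delta\,\cdot)$ for a fixed Schwartz function $\varphi$. The Cauchy--Schwarz inequality then gives \eqref{Vrho}.

Put $W=\partial_x^{-1}\partial_yV$. Then $V_t=-\eps V_{xxx}+\sigma W_y$ and $V_y=W_x$, and all these functions are smooth with derivatives in $L^2$. Integration by parts yields
\begin{align*}
\partial_t\int|V|^2dx&=2\sigma\,\partial_y\re\int\bar VW\,dx,\\
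\partial_t\int|V|^2dy&=-\partial_x\int\big(2\eps\re\bar VV_{xx}-\eps|V_x|^2+\sigma|W|^2\big)\,dy.
\end{align*}
In both cases $\partial_t\rho_0=-\partial_pj$, where $j$ is read off from these formulas, and so $\partial_ta=-k*j$.

Suppose that $V'$ is the convolution of $V$ with a kernel whose $L^1_{p'}$ norm is at most $\lambda k(p)$. Minkowski's inequality and the Cauchy--Schwarz inequality give $\int|V'|^2dp'\lesssim\lambda^2\rho$, hence
\[
k*\int|V'|^2dp'\lesssim\lambda^2\rho.
\]
If $p=\pm y$, this applies to $V'=W$ with $\lambda\sim1$, by cutting off the symbol $\eta/\xi$ smoothly to $|\xi|\sim\delta$, $|\eta|\lesssim\delta$. If $p=\pm x$, we cut off to $|\xi|\sim\delta$, $|\eta|\lesssim\nu\delta$, and it applies to $V_x$, $V_{xx}$ and $W$ with $\lambda\sim\delta$, $\delta^2$ and $\nu$. One more use of the Cauchy--Schwarz inequality proves \eqref{speed}.
\end{proof}

We now fix $A=\max(2,C_0)$ and two dyadic numbers $\mu_0,c\le\frac1{32}$ such that
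\begin{equation}\label{constants}
2A\mu_0\le\tfrac14,\qquad C_0(c^2+\mu_0^2)\le\tfrac1{16}.
\end{equation}

\section{The main linear estimate}\label{sec3}

For measurable functions on $\R^3$ we define
\begin{align*}
[w]_N&=\sup\{\|wS(t)f\|_2:\ f\in\cH_N,\ \|f\|_2\le1\},\\
\|u\|_{X_N}&=\sup\{\|wu\|_2:\ [w]_N\le1\},\\
\|\Phi\|_{Z_N}&=\|\Phi\|_4+N^{-\frac34}\|\Phi\|_{L^4_tL^\infty_{x,y}}+\sup_L\,(N/L)^{\frac12}[\Phi]_L,\\
\|F\|_{Y_N}&=\sup\{\|F\Phi\|_1:\ \|\Phi\|_{Z_N}\le1\}.
\end{align*}
The solution space is $X_N$ and the space of forcing terms is $Y_N$. These norms depend only on the modulus of the function and increase with it. They are invariant under translations and Galilean transformations, and they satisfy Minkowski's integral inequality and Fatou's lemma. Directly from the definitions,
\begin{equation}\label{free}
\|S(t)f\|_{X_N}\le\|f\|_2\quad(f\in\cH_N),\qquad\|\cR\Psi_NF\|_{X_N}\lesssim\|F\|_{L^1_tL^2_{x,y}}.
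\end{equation}
Testing with weights $w(t)\in L^2_t$, $w\in L^4$ and $w\in L^4_tL^2_{x,y}$, and using Lemma \ref{stri}, we get
\begin{equation}\label{emb}
\|u\|_{L^\infty_tL^2_{x,y}}+\|u\|_4+N^{-\frac34}\|u\|_{L^4_tL^\infty_{x,y}}\lesssim\|u\|_{X_N}.
\end{equation}
Since $\|v\Phi\|_2\le[\Phi]_L\|v\|_{X_L}$, H\"older's inequality gives
\begin{gather}
\|vG\|_{Y_N}\le(L/N)^{\frac12}\|v\|_{X_L}\|G\|_2,\label{Y1}\\
\|F\|_{Y_N}\le\min\big(\|F\|_{4/3},\ N^{\frac34}\|F\|_{L^{4/3}_tL^1_{x,y}}\big).\label{Y2}
\end{gather}

\begin{theorem}\label{lin}
Let $F\in Y_N$. For every time interval $J$,
\begin{equation}\label{lin1}
\Big\|\int_JS(-t)\Psi_NF(t)\,dt\Big\|_2\lesssim\|1_JF\|_{Y_N},
\end{equation}
where the integral is defined weakly in $L^2$. Moreover,
\begin{equation}\label{lin2}
\|\cR\Psi_NF\|_{X_N}\lesssim\|F\|_{Y_N}.
\end{equation}
\end{theorem}

\begin{theorem}\label{bil}
For all $L$ and $N$,
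\begin{equation}\label{bil1}
\|uv\|_2\lesssim(L/N)^{\frac12}\|u\|_{X_N}\|v\|_{X_L}.
\end{equation}
\end{theorem}

For free waves, estimates like \eqref{bil1} are well known; see \cite{HHK,IKT}. We deduce both theorems from the following proposition.

\begin{prop}\label{key}
Let $L\le cN$, and let $V=S(t)f$, where $f\in\cH_L$ has compactly supported Fourier transform. If $G\in L^2(\R^3)$ vanishes outside a bounded time interval, then
\[
\|\cR\Psi_N(VG)\|_{X_N}\lesssim(L/N)^{\frac12}\|f\|_2\|G\|_2.
\]
\end{prop}

Its proof rests on a curved version of the decomposition in \cite{BIKT,Por}.

\begin{lemma}\label{dec}
Assume {\rm(H)}. Let $a(t,p)$ be a $C^1$ function with $\rho=\partial_pa>0$ and $|\partial_ta|\le b\rho/2$, such that the range $\mathcal I$ of $a(t,\cdot)$ does not depend on $t$. Give the surface $\Sigma_r=\{a=r\}$ the measure $dt\,dp'$. If $F$ is bounded with compact support, then
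\begin{equation}\label{dec1}
\cR_\eps\chi(D)F=\int_{\mathcal I}1_{\{a>r\}}\,S_\eps(t)f_r\,dr+h.
\end{equation}
Here $f_r$ and $h$ depend linearly on $F$, $\supp\hat f_r\subset\supp\chi$, and
\begin{equation}\label{dec2}
\|f_r\|_2\lesssim\|F/\rho\|_{L^2(\Sigma_r)},\qquad|h|\lesssim\langle\cdot\rangle^{-10}*|F|.
\end{equation}
\end{lemma}

\begin{proof}
Let $z-\tilde z\in\Gamma$. Along the segment from $\tilde z$ to $z$, the derivative of $a$ is
\[
(t-\tilde t)\Big(\partial_ta+\rho\,\frac{p-\tilde p}{t-\tilde t}\Big),
\]
and the second factor is at least $b\rho/4$. Thus $a(z)-a(\tilde z)$ is nonzero and has the sign of $t-\tilde t$. By Lemma \ref{kernel},
\[
\big|1_{\{t>\tilde t\}}-1_{\{a(z)>a(\tilde z)\}}\big|\,|K(z-\tilde z)|\lesssim\langle z-\tilde z\rangle^{-10}
\]
for all $z$ and $\tilde z$. The kernel of $\cR_\eps\chi(D)$ is $1_{\{t>\tilde t\}}K(z-\tilde z)$. Therefore
\[
\cR_\eps\chi(D)F(z)=\int1_{\{a(z)>a(\tilde z)\}}K(z-\tilde z)F(\tilde z)\,d\tilde z+h(z),
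\]
with $h$ as in \eqref{dec2}. Substituting $r=a(\tilde t,\tilde p)$ for $\tilde p$, we obtain \eqref{dec1} with
\[
S_\eps(t)f_r=\int_{\Sigma_r}K(z-\tilde z)\,g(\tilde z),\qquad g=F/\rho.
\]
Let $K_2$ be the kernel of Lemma \ref{kernel} for the symbol $|\chi|^2$. By Plancherel's theorem,
\[
\|f_r\|_2^2=\int_{\Sigma_r}\int_{\Sigma_r}K_2(z-\tilde z)\,g(\tilde z)\,\overline{g(z)}.
\]
Two points of $\Sigma_r$ never differ by an element of $\Gamma$. Hence $|K_2(z-\tilde z)|\lesssim\langle z-\tilde z\rangle^{-10}$ in this integral, and Schur's test gives the bound for $f_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The estimate is scale-invariant, so we take $N=1$ and $L=\delta\le c$.

\medskip\noindent\emph{Step 1: a single piece.} Assume (H), and let $X_1^\eps$ be the space $X_1$ defined with $S_\eps$ in place of $S$. Let $V=S_\eps(t)f$ and $a$ be as in Lemma \ref{mass}, and suppose that $|\partial_ta|\le b\rho/2$. We claim that
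\begin{equation}\label{model}
\|\cR_\eps\chi(D)(VG)\|_{X^\eps_1}\lesssim\delta^{\frac12}\|f\|_2\|G\|_2.
\end{equation}
By approximation and Fatou's lemma, we may assume that $G$ is bounded with compact support. Apply Lemma \ref{dec} to $F=VG$. The cutoffs $1_{\{a>r\}}$ do not increase the norm. By \eqref{free}, the change of variables $dr=\rho\,dp$ and \eqref{Vrho}, the first term of \eqref{dec1} has norm at most
\[
\int_{\mathcal I}\|f_r\|_2\,dr\lesssim|\mathcal I|^{\frac12}\Big(\int_{\mathcal I}\|F/\rho\|_{L^2(\Sigma_r)}^2dr\Big)^{\frac12}=|\mathcal I|^{\frac12}\|\rho^{-\frac12}VG\|_2\lesssim\delta^{\frac12}\|f\|_2\|G\|_2.
\]

To estimate $h$, choose $f_0$ such that $\hat f_0$ is a nonnegative bump supported in $\{\frac12\le\xi\le1,\ |\eta|\le1\}$. Then $|S_\eps(t)f_0|\gtrsim1$ on a ball about the origin of $\R^3$, uniformly for $\eps\le\Lambda$. Let $w$ be any weight in the definition of $X_1^\eps$. Testing $w$ on the space-time translates of this wave shows that $\langle\cdot\rangle^{-10}*|w|^2\lesssim1$. Since $|h|^2\lesssim\langle\cdot\rangle^{-10}*|F|^2$, we find
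\[
\|wh\|_2\lesssim\|F\|_2\le\|V\|_\infty\|G\|_2\lesssim\delta\|f\|_2\|G\|_2,
\]
by Bernstein's inequality. This proves \eqref{model}.

\medskip\noindent\emph{Step 2: decomposition in slope.} Fix a smooth function $\beta$ that equals $1$ on $[-A,A]$ and is supported in $[-2A,2A]$. For a dyadic interval $J=[m_J,m_J+\mu)$ with dyadic parent $J^+$, let
\[
\beta_J(m)=\beta\Big(\frac{m-m_J}{\mu}\Big),\qquad\theta_J=\beta_{J^+}-\beta_J.
\]
The function $\theta_J$ is supported in $A\mu\le|m-m_J|\le(4A+1)\mu$. We regard $\beta_J$ and $\theta_J$ as Fourier multipliers. Let $V_J=S(t)f_J$ be the part of $V$ with slopes in $J$. Then
\begin{equation}\label{whit}
\Psi_1(VG)=\sum_{|J|=\mu_0}\Psi_1\beta_J(V_JG)+\sum_{\mu\ge\mu_0}\sum_{|J|=\mu}\Psi_1\theta_J(V_JG).
\end{equation}
Indeed, the partial sums telescope to $\sum_{|J|=\mu}\Psi_1\beta_J(V_JG)$. As $V$ has bounded slopes, this tends to $\Psi_1(VG)$ in $L^1_tL^2_{x,y}$ when $\mu\to\infty$.

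On the Fourier support of $V_J$ we have $|\xi|\le\frac18$ and $|\eta-m_J\xi|\le\mu/8$. Hence in each term of \eqref{whit} we can replace $G$ by its part $G_J$ with slopes in $|m-m_J|\le200A\mu$. For each $\mu$,
\begin{equation}\label{cs}
\sum_{|J|=\mu}\|f_J\|_2\|G_J\|_2\lesssim\|f\|_2\|G\|_2.
\end{equation}

\medskip\noindent\emph{Step 3: summation.} In estimating one term of \eqref{whit}, a Galilean transformation lets us assume that $m_J=0$.

Consider a term of the first sum. On the support of $\Psi_1\beta_J$ we have $3\xi^2-\sigma m^2\ge\frac3{16}-(2A\mu_0)^2\ge\frac18$. By \eqref{vel}, (H) holds with $\eps=1$, $p=-x$ and $b=\frac18$. Lemma \ref{mass} with $\nu=\mu_0$, together with \eqref{constants}, gives $|\partial_ta|\le b\rho/2$. So \eqref{model} bounds the contribution of this term by $C\delta^{1/2}\|f_J\|_2\|G_J\|_2$.

For a term of the second sum, pass to the variables $(\mu^2t,x,\mu y)$, in which $\eps=\mu^{-2}\le\mu_0^{-2}$. The slopes of $V_J$ now lie in $[0,1)$, and those of the multiplier satisfy $A\le|m|\le4A+1$. Split the multiplier according to the sign of $m$. Each half satisfies (H) with $p=y$ or $p=-y$ and $b=2A$, uniformly in $\mu$ and $J$. Since $C_0\le A$, the estimate \eqref{model} applies again. The change of variables multiplies the $X_1$ norm and $\|f_J\|_2$ by $\mu^{1/2}$ and $\|G_J\|_2$ by $\mu^{3/2}$, and it turns $\cR$ into $\mu^{-2}\cR_\eps$. In the original variables we thus have
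\[
\|\cR\Psi_1\theta_J(V_JG_J)\|_{X_1}\lesssim(\delta/\mu)^{\frac12}\|f_J\|_2\|G_J\|_2.
\]
Sum in $J$ by \eqref{cs}, and then in $\mu\ge\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bil}]
If $L>cN/4$, use the $L^4$ bound in \eqref{emb}. Let $L\le cN/4$, let $N/4\le N'\le4N$, and take $V=S(t)f$ and $G$ as in Proposition \ref{key}. For large times, $\cR P_{N'}(VG)$ is the free wave with data $\int S(-t)P_{N'}(VG)\,dt$. By Proposition \ref{key} and \eqref{emb}, this data has $L^2$ norm $\lesssim(L/N)^{1/2}\|f\|_2\|G\|_2$. By duality, and after summing over $N'$,
\[
\|S(t)g\cdot S(t)f\|_2\lesssim(L/N)^{\frac12}\|g\|_2\|f\|_2,\qquad g\in\cH_N.
\]
Fatou's lemma extends this to all $f\in\cH_L$. It says that $[S(t)f]_N\lesssim(L/N)^{1/2}\|f\|_2$. Hence
\[
\|u\,S(t)f\|_2\lesssim(L/N)^{\frac12}\|u\|_{X_N}\|f\|_2,
\]
that is, $[u]_L\lesssim(L/N)^{1/2}\|u\|_{X_N}$. Now \eqref{bil1} follows from the definition of $X_L$.
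\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Lemma \ref{stri} and Theorem \ref{bil} give $\|S(t)\Psi_N^*g\|_{Z_N}\lesssim\|g\|_2$, and \eqref{lin1} follows by duality.

For \eqref{lin2}, let $[w]_N\le1$ and $\|H\|_2=1$. By monotone convergence we may assume that $w\ge0$ is bounded with compact support. Fubini's theorem gives
\[
\langle w\,\cR\Psi_NF,H\rangle=\langle F,\Phi\rangle,\qquad\Phi(t)=\int_t^\infty S(t-t')\Psi_N^*(wH)(t')\,dt'.
\]
So it suffices to show that $\|\Phi\|_{Z_N}\lesssim1$.

The two Strichartz norms are handled by the argument of Christ and Kiselev \cite{CK}. For $n\ge1$, cut $\R$ into consecutive intervals $I_{n,1},\dots,I_{n,2^n}$ with $\|1_{I_{n,k}}H\|_2^2=2^{-n}$, each partition refining the previous one. Let
\[
f_{n,k}=\int_{I_{n,k}}S(-t)\Psi_N^*(wH)\,dt.
\]
Since $[w]_N\le1$, duality gives $\|f_{n,k}\|_2\lesssim2^{-n/2}$. We also have
\[
\Phi(t)=\sum_{n\ge1}\ \sum_{k\text{ odd}}1_{I_{n,k}}(t)\,S(t)f_{n,k+1}.
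\]
By Lemma \ref{stri}, the first two terms of $\|\Phi\|_{Z_N}$ are $\lesssim\sum_n2^{n/4}2^{-n/2}\lesssim1$.

If $L>cN$, then $[\Phi]_L\lesssim\|\Phi\|_4\lesssim(L/N)^{1/2}$. If $L\le cN$, take $V=S(t)f$ and $G$ as in Proposition \ref{key}. Then
\[
|\langle VG,\Phi\rangle|=|\langle w\,\cR\Psi_N(VG),H\rangle|\lesssim(L/N)^{\frac12}\|f\|_2\|G\|_2.
\]
Taking the supremum over $G$ and using Fatou's lemma in $f$, we get $[\Phi]_L\lesssim(L/N)^{1/2}$.
\end{proof}

\section{The Proof of Theorem \ref{thm1}}\label{sec4}

For a time interval $I$, $r\ge0$ and $q\in\{1,2\}$, put
\[
\|u\|_{r,q}=\Big(\sum_NN^{rq}\|1_Iu_N\|_{X_N}^q\Big)^{\frac1q}.
\]
We define
\begin{align*}
X(I)&=\{u\in C(I;B):\ \|u\|_X:=\|u\|_{\frac12,1}<\infty\},\\
X^s(I)&=\{u\in C(I;H^{s,0}):\ \|u\|_{X^s}:=\|u\|_{0,2}+\|u\|_{s,2}<\infty\}.
\end{align*}
By \eqref{emb} and Fatou's lemma these are Banach spaces, and $X^s\subset X$ for $s>\frac12$. The space in Theorem \ref{thm1} is $X(\R)$. In Theorem \ref{thm2}, $\XX$ is $X$ if $\cB=B$ and $X^s$ if $\cB=H^{s,0}$. By \eqref{free}, $\|S(t)u_0\|_{\XX}\lesssim\|u_0\|_{\cB}$.

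If $u\in X$, then \eqref{emb} shows that $\sum_{N\le1}|u_N|\in L^4_tL^\infty_{x,y}$ and $\sum_{N>1}|u_N|\in L^4$. So the product of three elements of $X$ is well defined, and its dyadic expansion converges absolutely in $L^{4/3}_t(L^{4/3}+L^\infty)$. For $I=[0,T]$ or $[0,\infty)$ we write
\[
\cT(u^1,u^2,u^3)=\cR\,\partial_x(u^1u^2u^3).
\]

\begin{theorem}\label{tri}
Let $u^1,u^2,u^3\in X(I)$, $r\ge0$ and $q\in\{1,2\}$. With a constant independent of $I$,
\begin{equation}\label{tri1}
\|\cT(u^1,u^2,u^3)\|_{r,q}\lesssim\sum_{i=1}^3\|u^i\|_{r,q}\prod_{j\ne i}\|u^j\|_X.
\end{equation}
If the right side is finite, then $\|\cR\partial_x(1_Ju^1u^2u^3)\|_{r,q}\to0$ as the interval $J$ shrinks to a point or escapes to infinity. In that case $S(-t)\cT(u^1,u^2,u^3)(t)$ is continuous for the norm $\|N^r\|f_N\|_2\|_{\ell^q}$, and it converges as $t\to\infty$ when $I=[0,\infty)$.
\end{theorem}

\begin{proof}
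For any $f_i\in X_{N_i}$, the estimates \eqref{Y1} and \eqref{bil1} give
\begin{equation}\label{tri2}
\|f_1f_2f_3\|_{Y_N}\le\Big(\frac{N_3}N\Big)^{\frac12}\|f_3\|_{X_{N_3}}\|f_1f_2\|_2\lesssim\Big(\frac{N_2N_3}{NN_1}\Big)^{\frac12}\prod_{i=1}^3\|f_i\|_{X_{N_i}}.
\end{equation}
Expand each $u^i$ dyadically. By symmetry, it is enough to consider the terms $u^1_{N_1}u^2_{N_2}u^3_{N_3}$ in which $N_1$ is the largest frequency. Such a term is annihilated by $P_N$ unless $N\le12N_1$. By \eqref{lin2} and \eqref{tri2}, the contribution of these terms to $N^r\|P_N\cT\|_{X_N}$ is
\[
\lesssim\sum_{N_1\ge N/12}\Big(\frac N{N_1}\Big)^{r+\frac12}N_1^r\|u^1_{N_1}\|_{X_{N_1}}\,\|u^2\|_X\|u^3\|_X.
\]
Young's inequality proves \eqref{tri1}.

When the factor $1_J$ is inserted, $\|f_1f_2\|_2$ in \eqref{tri2} becomes $\|1_Jf_1f_2\|_2$, which tends to zero. The second assertion follows by dominated convergence in the dyadic sums. The same argument with \eqref{lin1} in place of \eqref{lin2} gives the continuity and the limit.
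\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{tri} with $(r,q)=(\frac12,1)$, the map
\[
u\mapsto S(t)u_0-\kappa\cT(u,u,u)
\]
is a contraction on the ball of radius $C\varepsilon$ in $X([0,\infty))$ when $\varepsilon$ is small. Its fixed point is a Lipschitz function of $u_0$. The last assertion of Theorem \ref{tri} gives the existence of $u_+$. Uniqueness outside the ball is proved at the end of Section \ref{sec5}.

Suppose also that $u_0\in H^{s,0}$, and let $u^{(n)}$ be the Picard iterates. If $\varepsilon\le\varepsilon(s)$, then \eqref{tri1} gives $\|u^{(n)}\|_{X^s}\lesssim\|u_0\|_{H^{s,0}}$ by induction. It also gives
\[
\|u^{(n+1)}-u^{(n)}\|_{X^s}\le\tfrac12\|u^{(n)}-u^{(n-1)}\|_{X^s}+C\|u_0\|_{H^{s,0}}\|u^{(n)}-u^{(n-1)}\|_X.
\]
The last factor decays geometrically, so the iterates converge in $X^s$. Scattering in $H^{s,0}$ follows from Theorem \ref{tri}.
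\end{proof}

\section{The Proof of Theorem \ref{thm2}}\label{sec5}

Let $M\ge1$. We fix a real function $\phi(x,y)$ with
\[
\hat\phi\in C_c^\infty(\{\xi\ne0\}),\qquad\|\phi\|_{\cB}\le M.
\]
Such functions are dense in the ball of radius $M$ of $\cB$. All norms in this section are taken on $[0,T]$ with $T\le1$. Since $\phi-S(t)\phi=-i\cR(\omega(D)\phi)$ on this interval, \eqref{free} gives
\begin{equation}\label{phi}
\|\phi-S(t)\phi\|_{\XX}+\|\cT(\phi,\phi,\phi)\|_{\XX}\le C_\phi T.
\end{equation}
In particular $\|\phi\|_{\XX}\lesssim M$ for small $T$. By Theorem \ref{tri}, the operator
\[
\cK v=3\kappa\,\cT(\phi,\phi,v)
\]
then has norm $O(M^2)$ on $\XX$. It need not be small, even for short times.

\begin{prop}\label{inv}
There is $T_\phi>0$ such that, for $T\le T_\phi$, the operator $1+\cK$ is invertible on $\XX$. The norm of the inverse is bounded by a constant $C_M$ that depends only on $M$ and $\cB$.
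\end{prop}

We first study the operators $Q_NG=\phi\,\cR\partial_x\tilde P_N(\phi G)$ on $L^2([0,T]\times\R^2)$.

\begin{lemma}\label{volt}
For $n\ge1$ and all $N$ larger than a constant depending on $\phi$,
\[
\|Q_N^n\|\le\frac{2(CM^2)^n}{(n-1)!}+\frac{C_{\phi,n}}N.
\]
The constant $C$ does not depend on $\phi$, $n$, $N$ or $T$.
\end{lemma}

\begin{proof}
We use the cutoffs from the proof of Proposition \ref{key}, with $J=[0,\mu)$. Write
\[
\tilde P_N=\Pi_0+\Pi_++\Pi_-,\qquad\Pi_0=\tilde P_N\,\beta\Big(\frac m{\mu_0N}\Big),\qquad\Pi_\pm=\sum_{\mu\ge\mu_0}\Pi_{\pm,\mu},
\]
where $\Pi_{\pm,\mu}$ is the part of $\tilde P_N\theta_{[0,\mu)}(m/N)$ on which $\mp\sigma m>0$. Accordingly, $Q_N=Q_0+Q_++Q_-$.

In the variables $(\mu^2N^3t,Nx,\mu N^2y)$, the symbol of $N^{-1}\partial_x\Pi_{\pm,\mu}$ satisfies (H) with $p=\pm y$. Apply Lemma \ref{dec} with $a=p$, and estimate the two terms by \eqref{ls} and Young's inequality. In the original variables this gives $\cR\partial_x\Pi_{\pm,\mu}=\mathcal V+\mathcal E$, where
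\[
\|\mathcal VF(y)\|_{L^2_{t,x}}\lesssim\frac1\mu\int_{\pm(y-\tilde y)>0}\|F(\tilde y)\|_{L^2_{t,x}}\,d\tilde y,\qquad\|\mathcal EF\|_2\lesssim\frac1{(\mu N)^2}\|F\|_2.
\]
Let $\phi^*(y)=\sup_x|\phi(x,y)|$, so that $\|\phi^*\|_2\lesssim M$ by \eqref{Bemb}. Summing in $\mu$, we obtain $Q_\pm=Q_\pm'+O_\phi(N^{-2})$ in operator norm, with
\[
\|Q'_\pm G(y)\|_{L^2_{t,x}}\le C\phi^*(y)\int_{\pm(y-\tilde y)>0}\phi^*(\tilde y)\|G(\tilde y)\|_{L^2_{t,x}}\,d\tilde y.
\]
The $n$-th iterate of this scalar Volterra kernel is at most $C^n\phi^*(y)\phi^*(\tilde y)\|\phi^*\|_2^{2(n-1)}/(n-1)!$. Hence
\[
\|(Q'_\pm)^n\|\le\frac{(CM^2)^n}{(n-1)!}.
\]

In the variables $(N^3t,Nx,N^2y)$, the symbol of $N^{-1}\partial_x\Pi_0$ satisfies (H) with $p=-x$. The same argument writes $\cR\partial_x\Pi_0$ as the sum of two operators. One maps $L^1_xL^2_{t,y}$ to $L^\infty_xL^2_{t,y}$ with norm $O(N^{-1})$, and the other has norm $O(N^{-2})$ on $L^2$. Thus $\|Q_0\|\le C_\phi N^{-1}$.

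Finally, for $N\ge1$ the supports of the symbols of $\Pi_+$ and $\Pi_-$ are at distance $\gtrsim N$, while $\phi^2$ has compact Fourier support. For large $N$ we therefore have $\Pi_\pm\phi^2\Pi_\mp=0$, and so $Q_+Q_-=Q_-Q_+=0$. It follows that $Q_N^n=(Q_+')^n+(Q_-')^n+O_{\phi,n}(N^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
Suppose that $|\xi|\le R$ on $\supp\hat\phi$. Let $n\ge2$ and $N\ge16nR$. Each multiplication by $\phi$ moves $\xi$ by at most $R$. So only frequencies with $3N/8\le|\xi|\le17N/8$ enter the computation of $P_N\cK^nv$, and
\[
P_N\cK^nv=(3\kappa)^n\sum_{N/4\le N'\le4N}\cR\partial_xP_N\big(\phi\,Q_N^{n-1}(\phi v_{N'})\big).
\]
Expanding $\phi$ dyadically and using \eqref{bil1} and \eqref{Y1}, we have
\[
\|\phi v_{N'}\|_2\lesssim MN^{-\frac12}\|v_{N'}\|_{X_{N'}},\qquad\|\phi G\|_{Y_N}\lesssim MN^{-\frac12}\|G\|_2.
\]
Theorem \ref{lin} now gives
\[
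\|P_N\cK^nv\|_{X_N}\lesssim3^nM^2\|Q_N^{n-1}\|\sum_{N/4\le N'\le4N}\|v_{N'}\|_{X_{N'}}.
\]
By Lemma \ref{volt} we can choose first $n=n(M)$, and then $N_0=N_0(\phi,n)$, so that the frequencies $N\ge N_0$ contribute at most $\frac14\|v\|_{\XX}$ to $\|\cK^nv\|_{\XX}$.

For $N<N_0$ we use \eqref{free} and \eqref{Bemb}:
\[
\|P_N\cK^nv\|_{X_N}\lesssim NT\|\phi^2\|_{L^2_xL^\infty_y}\|\cK^{n-1}v\|_{L^\infty_tB}\le C_{\phi,n}NT\|v\|_{\XX}.
\]
These frequencies contribute at most $\frac14\|v\|_{\XX}$ if $T$ is small. Therefore $\|\cK^n\|\le\frac12$, and the Neumann series gives
\[
\|(1+\cK)^{-1}\|\le2\sum_{j<n}\|\cK\|^j\le2\sum_{j<n}(CM^2)^j=:C_M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $M=\|u_*\|_{\cB}+1$. For $u=\phi+v$ and $T\le T_\phi$, the integral equation is equivalent to
\begin{equation}\label{fix}
v=(1+\cK)^{-1}\big[g-\kappa\cT(3\phi+v,v,v)\big],\qquad g=S(t)u_0-\phi-\kappa\cT(\phi,\phi,\phi).
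\end{equation}
By Theorem \ref{tri} and Proposition \ref{inv}, there is $r_M>0$, independent of $\phi$ and $T$, with the following property. If $C_M\|g\|_{\XX}\le r_M/2$, then the right side of \eqref{fix} is a contraction on the ball $\|v\|_{\XX}\le r_M$. By \eqref{phi},
\[
\|g\|_{\XX}\le C\|u_0-\phi\|_{\cB}+C_\phi T.
\]
Choose $\phi$ with $CC_M\|u_*-\phi\|_{\cB}\le r_M/8$, and then $T\le T_\phi$ with $C_MC_\phi T\le r_M/8$. The condition on $g$ then holds for all $u_0$ near $u_*$. The contraction is a continuous polynomial in $(u_0,v)$, so its fixed point is Lipschitz and real-analytic in $u_0$.

It remains to prove uniqueness. Let $u,\tilde u\in\XX(I)$ be solutions with the same data, and suppose that they agree up to a time $t_0$ that is not the right endpoint of $I$. Translate $t_0$ to $0$, and choose $\phi$ as above for $u_*=u(0)$. By Theorem \ref{tri}, the norms of $u-S(t)u_*$ and $\tilde u-S(t)u_*$ in $\XX([0,\tau])$ tend to zero with $\tau$. For small $\tau$, both $u-\phi$ and $\tilde u-\phi$ are therefore fixed points of \eqref{fix} in the ball of radius $r_M$, and they coincide on $[0,\tau]$. By continuity, $u=\tilde u$ on $I$.
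\end{proof}

\section{The Proof of Theorem \ref{thm3}}\label{sec6}

Suppose that a $C^3$ extension exists. For real $f\in H^{1,0}$, the solution with data $\lambda f$ is
\[
\lambda Sf-\kappa\lambda^3\cT(Sf,Sf,Sf)+O(\lambda^5)
\]
in $X^1$ as $\lambda\to0$, where $Sf=S(t)f$. This identifies the third derivative of the extension at $0$. By polarization, and by separating real and imaginary parts,
\begin{equation}\label{c3}
\sup_{0\le t\le T}\|\cT(Sf_1,Sf_2,Sf_3)(t)\|_{H^{s,0}}\lesssim\prod_{i=1}^3\|f_i\|_{H^{s,0}}
\end{equation}
for all complex-valued $f_i\in H^{1,0}$.

\medskip\noindent\textbf{Case 1:} $s<\frac12$. Take $f\ne0$ with $\hat f\in C_c^\infty(\{1<\xi<2\})$. For small $t_0>0$ we have $\cT(Sf,Sf,Sf)(t_0)\ne0$. Apply \eqref{c3} to $\lambda f(\lambda x,\lambda^2y)$ at time $\lambda^{-3}t_0$. This gives $\lambda^{s-1/2}\lesssim\lambda^{3(s-1/2)}$, which fails as $\lambda\to\infty$.

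\medskip\noindent\textbf{Case 2:} $s=\frac12$ and $\sigma=1$. We use a wave packet whose group velocity is vertical. Let $f$ be real, with $\hat f\in C_c^\infty(\{\xi\ne0\})$, and let $\hat g\in C_c^\infty$. Put
\[
V=S(t)f,\qquad U=S(t)\big(e^{i(Nx+\sqrt3N^2y)}g\big).
\]
Then $V$ is real, and $\partial_xU=iNU+U'$, where $U'$ is defined like $U$ with $\partial_xg$ in place of $g$. Integration by parts gives
\[
\langle\cT(V,V,U)(T),U(T)\rangle=iN\int_0^T\!\!\int V^2|U|^2-\int_0^T\!\!\int V^2U\overline{U'}.
\]
The last term is $O_{f,g}(N^{-1})$ by \eqref{bil1}. Also $\|U(0)\|_{H^{1/2,0}}\|U(T)\|_{H^{-1/2,0}}\to\|g\|_2^2$. Hence \eqref{c3} implies
\[
\limsup_{N\to\infty}N\int_0^T\!\!\int V^2|U|^2\lesssim\|f\|_{H^{1/2,0}}^2\|g\|_2^2.
\]
For bounded $(\xi,\eta)$,
\[
\omega(N+\xi,\sqrt3N^2+\eta)=4N^3+N(6\xi^2+2\sqrt3\eta)+O(1).
\]
So at time $t=\tau/N$, the function $V^2|U|^2$ converges pointwise to $f^2|e^{i\tau(6D_x^2+2\sqrt3D_y)}g|^2$. By Fatou's lemma,
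\begin{equation}\label{limit}
\int_0^\infty\big\|f\,e^{i\tau(6D_x^2+2\sqrt3D_y)}g\big\|_2^2\,d\tau\lesssim\|f\|_{H^{1/2,0}}^2\|g\|_2^2.
\end{equation}
By density and Fatou's lemma again, this holds for all real Schwartz functions $f$ and all $g\in L^2$.

Take $f=f_1(x)\zeta(y)$ and $g=g_1(x)\zeta(y-2\sqrt3)$, where $\zeta$ is a real bump with $\|\zeta\|_2=1$ whose support shrinks to $\{0\}$. The left side of \eqref{limit} is
\[
\int_0^\infty\big\|f_1e^{6i\tau D_x^2}g_1\big\|_2^2\int\zeta(y)^2\,\zeta\big(y+2\sqrt3(\tau-1)\big)^2\,dy\,d\tau,
\]
which tends to $(2\sqrt3)^{-1}\|f_1e^{6iD_x^2}g_1\|_2^2$. Since $g_1\in L^2(\R)$ is arbitrary, we conclude that $\|f_1\|_\infty\lesssim\|f_1\|_{H^{1/2}(\R)}$ for all real Schwartz functions $f_1$. This is false, and the theorem is proved.\qed

\section{The Proof of Theorem \ref{thm4}}\label{sec7}

Let $d\ge4$, $s=s_d$ and $\alpha=\frac2{d-1}=\frac32-s$. We define
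\[
c_N(u)=N^s\|u_N\|_{X_N}+N^{s-2}\|\partial_yu_N\|_{X_N},\qquad\|u\|_{X_E}=\|c_N(u)\|_{\ell^2}.
\]
The space $X_E$ consists of the continuous $\dot E_d$-valued functions for which this norm is finite. By \eqref{free}, $\|S(t)u_0\|_{X_E}\lesssim\|u_0\|_{\dot E_d}$. The inequality $\|f_N\|_\infty\lesssim N^{1/2}\|f_N\|_2^{1/2}\|\partial_yf_N\|_2^{1/2}$ and \eqref{emb} give
\begin{equation}\label{sup}
\|u_N\|_\infty\lesssim N^\alpha c_N(u),\qquad\|u_N\|_{L^4_tL^\infty_{x,y}}\lesssim N^{\alpha-\frac34}c_N(u).
\end{equation}
Interpolating with the $L^2$ bound, $\|u_N\|_{L^\infty_tL^d}\lesssim N^{\alpha-3/d}c_N(u)$. Since $0<\alpha<3/d$, the series $\sum|u_N|$ converges in $L^\infty_t(L^d+L^\infty)$. So products of $d$ elements of $X_E$ are well defined.

\begin{theorem}\label{multi}
For $u^1,\dots,u^d\in X_E$,
\[
\|\cR\partial_x(u^1\cdots u^d)\|_{X_E}\lesssim\prod_{i=1}^d\|u^i\|_{X_E}.
\]
Moreover, $S(-t)\cR\partial_x(u^1\cdots u^d)(t)$ is continuous in $\dot E_d$ and converges as $t\to\infty$.
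\end{theorem}

\begin{proof}
Let $F=\prod_iu^i_{N_i}$ with $N_1\ge\dots\ge N_d$, and let $\mathbf c=\prod_ic_{N_i}(u^i)$. We claim that there is $\vartheta=\vartheta(d)>0$ such that, whenever $P_NF\ne0$,
\begin{equation}\label{goal}
N^{s+1}\|F\|_{Y_N}+N^{s-1}\|\partial_yF\|_{Y_N}\lesssim\Big(\frac N{N_1}\Big)^\vartheta\Big(\frac{N_d}{N_2}\Big)^\vartheta\mathbf c.
\end{equation}

Let $f_1\cdots f_d$ be either $F$ or one of the terms of $\partial_yF$. If the derivative falls on a factor with index $j\ge4$, put $i_*=j$; otherwise put $i_*=3$. The factors with indices outside $\{1,2,i_*\}$ carry no derivative, so \eqref{sup} applies to them. Define
\[
\mathcal A=\frac{(N_2N_{i_*})^{\frac12}}{N_1}\prod_{i\in\{1,2,i_*\}}\|f_i\|_{X_{N_i}}\prod_{i\notin\{1,2,i_*\}}N_i^\alpha c_{N_i}(u^i).
\]
For the product $F$ we have
\[
\mathcal A\le N_1^{-1-s}\,\Theta\,\mathbf c,\qquad\Theta=(N_2N_3)^{\alpha-1}\prod_{i\ge4}N_i^\alpha.
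\]
A derivative on the $j$-th factor multiplies this bound by $N_j^2$ if $j\le3$, and by $N_jN_3$ if $j\ge4$. For the terms of $\partial_yF$ we thus have $\mathcal A\le N_1^{1-s}\Theta\,\mathbf c$. Since $(d-1)\alpha=2$,
\[
\Theta\le(N_d/N_2)^{\alpha'},\qquad\alpha'=\min(\alpha,1-\alpha).
\]
There are two kinds of frequency interactions.

\medskip\noindent\emph{I). $N_2<N_1/(8d)$.} Then $N\sim N_1$. Apply \eqref{tri2} to $f_1f_2f_{i_*}$ and put the other factors in $L^\infty$. This gives $\|f_1\cdots f_d\|_{Y_N}\lesssim\mathcal A$, and \eqref{goal} follows.

\medskip\noindent\emph{II). $N_2\ge N_1/(8d)$.} Then $N\lesssim N_1\sim N_2$. We put $f_1f_{i_*}$ in $L^2$ by \eqref{bil1} and use \eqref{Y2} in two ways. If $f_2$ is placed in $L^4$ and the other factors in $L^\infty$, we get
\[
\|f_1\cdots f_d\|_{4/3}\lesssim\mathcal A.
\]
Alternatively, place $f_2$ in $L^\infty_tL^2_{x,y}$, one of the other factors in $L^4_tL^\infty_{x,y}$, and the rest in $L^\infty$. By \eqref{sup},
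\[
\|f_1\cdots f_d\|_{L^{4/3}_tL^1_{x,y}}\lesssim N_d^{-\frac34}\mathcal A.
\]
Hence $\|f_1\cdots f_d\|_{Y_N}\lesssim(N/N_d)^\gamma\mathcal A$ for every $0\le\gamma\le\frac34$. Take $\gamma=\frac34\alpha'$. The left side of \eqref{goal} is then
\[
\lesssim(N/N_1)^{s-1+\gamma}(N_d/N_2)^{\alpha'-\gamma}\,\mathbf c.
\]
Both exponents are positive, because $s\ge1$ for $d\ge5$, while $s=\frac56$ and $\gamma=\frac14$ for $d=4$. This proves \eqref{goal}.

\medskip
By \eqref{lin2}, the left side of \eqref{goal} controls $c_N(\cR\partial_xF)$. For fixed $N_2$ and $N_d$ there are $O((1+\log(N_2/N_d))^{d-3})$ choices of the intermediate frequencies. Schur's test therefore gives
\[
\sum_{N_2\ge\dots\ge N_d}\Big(\frac{N_d}{N_2}\Big)^\vartheta\prod_{i\ge2}c_{N_i}(u^i)\lesssim\prod_{i\ge2}\|u^i\|_{X_E}.
\]
The sum over $N_1\gtrsim N$ is bounded in $\ell^2_N$ by Young's inequality. This proves the estimate. Each of the bounds above contains the $L^2$ norm of a product of two factors. The continuity and the limit therefore follow by dominated convergence, as in Theorem \ref{tri}.
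\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Theorem \ref{multi}, the map $u\mapsto S(t)u_0-\kappa\cR\partial_x(u^d)$ is a contraction on the ball of radius $C\varepsilon$ in $X_E$ when $\varepsilon$ is small. This gives existence, uniqueness in the ball and Lipschitz dependence. The last assertion of Theorem \ref{multi} gives scattering.
\end{proof}

\end{document}
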